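\documentclass{lmcs}

\usepackage{amsmath,amssymb}

\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\EU}{\mathbin{\mathsf{EU}}}
\newcommand{\AU}{\mathbin{\mathsf{AU}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title[Boolean Basis and Succinctness of LTL and CTL]{Boolean Basis and Succinctness of Linear and Branching Time Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bi-implication makes linear temporal logic exponentially more succinct. For every $n$ we give a formula of size $18n+2$ with $n$ bi-implications and a single occurrence of a variable $p$. Every equivalent formula without bi-implication contains $p$ at least $2^n$ times, even if it uses past operators. This bound is exact, and it holds on finite and on infinite words. It follows that DAGs are exponentially more succinct than formulas for LTL, and that both gaps also exist for CTL$^*$. For CTL we obtain a gap of $2^{\Omega(N)}$, where $N$ is the size of the short formula, on functional structures, on symmetrical and reflexive structures, and on transitive and reflexive structures. In the last case the short formulas are modal, which improves Pfau's bounds of $2^{\Omega(\sqrt N)}$ for modal logic and for CTL. Finally we show that on transitive and symmetrical structures the gap for CTL is at most quasi-polynomial.
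\end{abstract}

\maketitle

\section{Introduction}

Many lower bounds on the size of modal and temporal formulas come from model comparison games in the tradition of Adler and Immerman \cite{AI} and of Hella and Vilander \cite{HV}. In this paper we argue differently. We cut the syntax tree of a separating formula into two parts and show that each part alone solves the next smaller instance of the separation problem. We use this method to study how the choice of Boolean connectives affects formula size.

For propositional logic Pratt \cite{Pratt} showed that the bi-implication $\leftrightarrow$ can be eliminated at polynomial cost. Berkholz, Kuske and Schwarz \cite{BKS} proved that for modal logic ML the cost is exponential, even on reflexive structures, while it is polynomial on equivalence relations. They also showed that every finite complete basis is, up to a polynomial, as succinct as the De Morgan basis or as its extension by $\leftrightarrow$. An exponential gap between modal circuits and modal formulas was already known from the work of van Ditmarsch, Fan, van der Hoek and Iliev \cite{DFHI}.

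The closest earlier work is that of Pfau \cite{Pfau}. It establishes a gap between ML$[\leftrightarrow]$ and ML on transitive and reflexive structures and on symmetrical and reflexive structures. It also establishes a gap between ML$[\leftrightarrow]$ and computation tree logic CTL on serial and transitive structures. In both transitive cases the short formulas have size quadratic in $n$ and the lower bound is about $2^n$. Measured in the size $N$ of the short formula these gaps are $2^{\Omega(\sqrt N)}$, which still leaves room for sub-exponential translations in the sense of \cite{BKS}. The conclusion of \cite{Pfau} asks what happens for LTL and CTL$^*$, for CTL on the other classes of structures, and for ML on functions and partial functions.

All of these lower bounds rely on branching. For linear time there is evidence from complexity theory: Bundala and Ouaknine \cite{BO} showed that path checking for LTL with exclusive or is P-complete, whereas for LTL it lies in NC \cite{KF}. We are not aware of an earlier unconditional super-polynomial lower bound for eliminating $\leftrightarrow$, or shared subformulas, from LTL.

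Our main result, Theorem~\ref{thm:ltl}, is such a bound. It gives LTL$[\leftrightarrow]$-formulas of size $18n+2$ whose shortest equivalents without $\leftrightarrow$ have size $\Theta(2^n)$, whether or not past operators are allowed. In fact the naive elimination of $\leftrightarrow$ produces exactly the minimal number of occurrences of one of the variables. The difficulty on words is that a single subformula is evaluated at many positions and can carry different information at each of them. We exploit that information can cross a long distance in one step only through an operator with an argument that is constant along the way. This argument is the place where we cut.

Afterwards we turn to branching time. The result on words yields a gap of $2^{\Omega(N)}$ for CTL$^*$, and for CTL on functional structures and on symmetrical and reflexive structures. A second application of the method shows that ML$[\leftrightarrow]$ is $2^{\Omega(N)}$-times more succinct than CTL on finite partial orders (Theorem~\ref{thm:tr}). This strengthens both transitive results of \cite{Pfau}. Together with a quasi-polynomial translation on equivalence relations, it decides for every combination of reflexivity, transitivity and symmetry whether CTL has an exponential gap. For ML on partial functions we show that there is none. Our formulas use $O(N)$ variables, while those of \cite{Pfau} use five. With six variables we still obtain $2^{\Omega(N/\log N)}$ on words and on partial orders.

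Several ingredients are borrowed. Words made of nested high powers are familiar from hierarchy theorems such as \cite{Thomas,EW}, and our pumping lemma is a form of the aperiodicity of LTL \cite{DG}. Following a disagreement down a formula is the idea behind the Karchmer--Wigderson game \cite{KW}, and replacing subformulas by constants is common in Boolean complexity \cite{Jukna}. Negating selected positions with a non-monotone connective appears in \cite{BO}. The trees and formulas of Section~\ref{sec:tr} are simplified versions of the graph and the formulas of \cite{Pfau}.

\section{Preliminaries}

\subsection{Kripke structures and words}
Let $P$ be an infinite set of propositional variables. A \emph{Kripke structure} $\cM=(W,R,V)$ consists of a set $W$ of nodes, a relation $R\subseteq W\times W$ and a labelling $V\colon W\to\mathcal P(P)$. We call it serial, functional, reflexive, transitive or symmetrical if $R$ is. A \emph{word} is a finite or infinite sequence of \emph{letters}, which are subsets of $P$. We write $a$ for the letter $\{a\}$, and we also refer to the positions of a word as nodes. Truth values are written as $0$ and $1$.

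\subsection{Temporal logics with bi-implication}
We use the standard syntax and semantics of ML, LTL, CTL and CTL$^*$ over the connectives $\top,\bot,\lnot,\land,\lor$. The operators of CTL are $\mathsf{EX}$, $\mathsf{EF}$, $\mathsf{EG}$, $\mathsf{EU}$, $\mathsf{AX}$, $\mathsf{AF}$, $\mathsf{AG}$ and $\mathsf{AU}$, and ML is the fragment with $\Diamond=\mathsf{EX}$ and $\Box=\mathsf{AX}$. Whenever CTL or CTL$^*$ is involved, structures are serial. For a logic $L$ we denote its extension by $\leftrightarrow$ by $L[\leftrightarrow]$.

On words we prove our lower bound for a larger logic than LTL. The \emph{basic future operators} are the strong and the weak next operator, which differ only at the last position of a finite word, and the binary operators $\mathsf U$ (until), $\mathsf W$ (weak until), $\mathsf R$ (release) and $\mathsf M$ (strong release). Each binary operator has a \emph{neutral pair} of truth values, namely $(1,0)$ for $\mathsf U,\mathsf W$ and $(0,1)$ for $\mathsf R,\mathsf M$. Its value at position $i$ is the value of its second argument at the first position $j\ge i$ where the pair of argument values is not neutral. If there is no such position, the value is $0$ for $\mathsf U,\mathsf M$ and $1$ for $\mathsf W,\mathsf R$. The \emph{basic past operators} are the mirror images of these. They include $\Y$ (strong yesterday) and $\mathsf S$ (since).

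A \emph{constituent} is one of $z_1,z_2,\top,\bot$, or a basic operator applied to some of these four. A \emph{word operator} $o(z_1,z_2)$ is a combination of constituents by $\land$ and $\lor$. Examples are $\F z_1=\top\U z_1$ and $(z_1\U z_2)\lor(z_1\Si z_2)$. The logic TL has the Boolean connectives of LTL and every word operator as a primitive unary or binary temporal operator. Thus $o(\alpha,\beta)$ contains $\alpha$ and $\beta$ only once, however often $z_1$ and $z_2$ appear in the definition of $o$. Both LTL and its extension PLTL by past operators are fragments of TL.

\subsection{Succinctness}
As in \cite{BKS,Pfau}, the \emph{size} $|\varphi|$ of a formula is the number of nodes of its syntax tree, and the \emph{operator-number} $|\varphi|_O$ is the number of its modal or temporal operators. The \emph{depth} is the nesting depth of these operators. We write $|\varphi|_p$ for the number of occurrences of the variable $p$.

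Two formulas are \emph{equivalent} on a class of Kripke structures if they agree at all nodes of its members. On words we only require agreement at the first position. A logic $L_1$ is \emph{$f(N)$-times more succinct} than $L_2$ on a class if there are $L_1$-formulas of arbitrarily large size $N$ that have equivalents in $L_2$, all of size at least $f(N)$. \emph{Operator-succinctness} is defined in the same way from $|\cdot|_O$. The logic DAG$(L)$ has the formulas of $L$, but its size measure is the number of distinct subformulas.

Our upper bounds use the following result.

\begin{thm}[Pratt \cite{Pratt}]\label{thm:pratt}
Every propositional formula of size $N$ over $\top,\bot,\lnot,\land,\lor,\leftrightarrow$ is equivalent to a formula of size $N^{O(1)}$ without $\leftrightarrow$.
\end{thm}

\section{Cutting formulas}

In this section all formulas belong to TL or CTL. Every temporal operator $o$ of these logics is monotone, and so is its dual $\lnot o(\lnot z_1,\lnot z_2)$. The word operators are closed under duals, and for CTL we admit the duals as additional operators. Pushing all negations to the variables then yields the \emph{negation normal form}, or NNF. This step changes neither the depth nor the weight, which we define next.

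\begin{defi}
Fix a variable $p$. An \emph{argument} in a formula $\Phi$ is an occurrence of a subformula whose parent in the syntax tree is a temporal operator. A formula is \emph{active} if it contains an occurrence of $p$ outside the scope of all its temporal operators. The \emph{weight} $\wt(\Phi)$ is the number of active arguments in $\Phi$. We put $\wt^+(\Phi)=\wt(\Phi)+1$ if $\Phi$ is active, and $\wt^+(\Phi)=\wt(\Phi)$ otherwise.
\end{defi}

An occurrence of $p$ can only activate the innermost argument containing it, and every operator has at most two arguments. Hence
\begin{equation}\label{eq:weight}
|\Phi|_p\ge\wt(\Phi)\qquad\text{and}\qquad|\Phi|_O\ge\wt(\Phi)/2 .
\end{equation}
For modal formulas we even have $|\Phi|_O\ge\wt(\Phi)$. The next lemma splits the weight of a formula without destroying a separation.

\begin{lem}\label{lem:cut}
Let $\cM$ and $\cM'$ be two structures or words that differ only in the labels of a set $Z$ of nodes. Let $\Phi$ be in NNF, let $\beta$ be an argument in $\Phi$, let $i$ be a node and let $c\in\{0,1\}$. Suppose that
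\begin{enumerate}
\item in $\cM$ the formula $\beta$ has value $c$ throughout $Z$,
\item outside $Z$ the formula $\beta$ has the same values in $\cM$ and $\cM'$, and
\item at $i$ the formula $\Phi$ has value $1-c$ in $\cM$ and value $c$ in $\cM'$.
\end{enumerate}
Let $r\neq p$ be a variable that occurs neither in $\Phi$ nor in the labels of $Z$. Obtain $\Phi'$ from $\Phi$ by replacing $\beta$ with $r$ if $c=0$, and with $\lnot r$ if $c=1$. Then
\[
\wt(\Phi)=\wt(\Phi')+\wt^+(\beta).
\]
Moreover $r$ can be assigned outside $Z$, identically in $\cM$ and $\cM'$, so that (3) holds for $\Phi'$.
\end{lem}

\begin{proof}
The replacement removes $\beta$ and the arguments inside it, which contribute $\wt^+(\beta)$. The new argument is not active. No other argument changes its status, because $\beta$ stands below a temporal operator.

In both structures let $r$ hold exactly at the nodes where $\beta$ has value $1-c$ in $\cM$. By (1) these lie outside $Z$. In $\cM$ the new literal agrees with $\beta$ everywhere, so $\Phi'$ agrees with $\Phi$. Now consider $\cM'$. If $c=0$, then $r$ implies $\beta$ by (2). By monotonicity $\Phi'$ implies $\Phi$, so $\Phi'$ is false at $i$. If $c=1$, then $\beta$ implies $\lnot r$. Hence $\Phi$ implies $\Phi'$, so $\Phi'$ is true at $i$.
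\end{proof}

\section{Succinctness between LTL$[\leftrightarrow]$ and LTL}\label{sec:ltl}

We first construct pairs of words $x_n,y_n$ and a short formula that separates them. Then we collect two properties of word operators and use them to prove the lower bound.

\subsection{The words and the short formulas}
Fix $d\ge1$, which will bound the depth of the formulas without $\leftrightarrow$. For every $k\in\mathbb N$ take new variables $e_k,f_k,g_k,h_k$ and put $H_k=e_kf_kg_kh_k$ and $T_k=e_kf_ke_k$. Starting from the one-letter words $x_0=\{p\}$ and $y_0=\emptyset$ we define
\begin{align*}
A_k&=H_k\;y_k^{2d}\,x_k\,y_k^{2d}, & x_{k+1}&=A_k^{2d}\;B_kA_k\;B_k^{2d}\;T_k,\\
B_k&=H_k\;y_k^{2d}\,y_k\,y_k^{2d}, & y_{k+1}&=A_k^{2d}\;A_kB_k\;B_k^{2d}\;T_k .
\end{align*}
We call $A_k$ and $B_k$ \emph{blocks}. By induction $|x_k|=|y_k|$ and $|A_k|=|B_k|$. The word $x_{k+1}$ contains a block $B_k$ followed by a block $A_k$, while $y_{k+1}$ does not. To find this pattern we put $\theta_0=p$ and
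\begin{align*}
\lambda_k&=(\lnot e_k)\U\theta_k,\\
\tau_k&=(f_k\lor h_k)\land(h_k\leftrightarrow\lambda_k),\\
\theta_{k+1}&=h_k\land\lnot\bigl((\lnot f_k\land\lnot g_k)\U\tau_k\bigr).
\end{align*}
Finally let $\varphi_n=\F\theta_n$. This formula does not depend on $d$. It has size $18n+2$ and contains $2n+1$ temporal operators, $n$ bi-implications and one occurrence of $p$.

For later use we allow a second reading of $\mathsf U$. In the \emph{two-way reading}, $\alpha\U\beta$ means $(\alpha\U\beta)\lor(\alpha\Si\beta)$. So a position satisfying $\beta$ may be reached by walking through positions satisfying $\alpha$ in either direction.

\begin{lem}\label{lem:short}
In both readings and in every word, $\theta_k$ is false throughout each factor $y_k$ and true somewhere in each factor $x_k$. Consequently, if $t$ is empty or $t=\emptyset^\omega$, then at the first position $\varphi_n$ is true in $\emptyset\,x_n\,t$ and false in $\emptyset\,y_n\,t$.
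\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Consider a factor $x_{k+1}$ or $y_{k+1}$. The formula $\theta_k$ implies $p$ or $h_{k-1}$, so it is false on $H_k$ and $T_k$. By the induction hypothesis it is true somewhere in a block exactly if the block is $A_k$.

No variable with index $k$ occurs in $x_k$ or $y_k$. Each block begins with $e_k$ and is followed by $e_k$. So at the letters $f_k$ and $h_k$ of a block, $\lambda_k$ holds exactly if the block is $A_k$. At the letter $f_k$ of $T_k$ it is false. Within our factor $\tau_k$ therefore holds exactly at $h_k$ in the blocks $A_k$, at $f_k$ in the blocks $B_k$, and at $f_k$ in $T_k$.

The formula $\theta_{k+1}$ can only hold at the letter $h_k$ of a block. A walk from there through positions satisfying $\lnot f_k\land\lnot g_k$ can reach the next $f_k$ to the right. It can pass neither this letter nor the preceding $g_k$. So $\theta_{k+1}$ holds if, and only if, $\tau_k$ is false both at this $h_k$ and at the next $f_k$. This means that the block is $B_k$ and is followed by $A_k$, which proves the first claim. The second follows because $\theta_n$ is false at the letter $\emptyset$.
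\end{proof}

\subsection{Two properties of word operators}

The first property says that a formula of bounded depth treats all inner copies in a high power alike.

\begin{lem}\label{lem:pump}
Let $\psi$ be a TL-formula of depth at most $d$, where $d\ge 0$. Let $s,z$ be finite words with $z$ non-empty, and let $t$ be a finite or infinite word. There are strings $\sigma,\zeta,\rho$ over $\{0,1\}$ with $|\sigma|=|s|+d|z|$ and $|\zeta|=|z|$ such that for every $m\ge2d$ the values of $\psi$ along $sz^mt$ form the string $\sigma\,\zeta^{m-2d}\rho$. In particular the values on $s$ and on $t$ do not depend on $m\ge 2d$.
\end{lem}

\begin{proof}
We use induction on $\psi$. Atomic formulas have such a representation for $d=0$. A representation for $d$ yields one for $d+1$, and Boolean connectives act position by position. It remains to treat a basic operator whose arguments have representations for $d-1$. By symmetry we consider a future operator.

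The tuples of argument values form a string $\sigma'\zeta'^{\,m-2d+2}\rho'$ with at least two copies of $\zeta'$. The values of the operator on the final part $\zeta'\rho'$ depend on this part only, and we call them $\rho$. Consider the other $m-2d+1$ copies of $\zeta'$. If the operator is a next operator, or if $\zeta'$ contains a pair that is not neutral, then the values on a copy are determined by this copy and the following one. Otherwise all these values equal the first bit of $\rho$. In both cases all of these copies carry the same string $\zeta$, which does not depend on $m$. The values on $\sigma'$ are determined by $\sigma'$ and the first entries of $\zeta'$ and $\zeta$. Appending $\zeta$ to them gives $\sigma$.
\end{proof}

The second property describes how a disagreement between two words travels.

\begin{lem}\label{lem:local}
Let $u$ and $v$ be words of the same length, and let $o$ be a word operator. Suppose that $o(\alpha_1,\alpha_2)$ has different values in $u$ and $v$ at position $i$. Then there are $l\in\{1,2\}$ and a position $j$ such that $\alpha_l$ has different values in $u$ and $v$ at $j$, and $\alpha_l$ is constant in $v$ on the positions strictly between $i$ and $j$.
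\end{lem}

\begin{proof}
Some constituent of $o$ has different values at $i$. If it is $z_1$ or $z_2$, take $j=i$. If it is a next operator, take $j=i+1$. If it is a binary future operator, let $j\ge i$ be the first position at which its pair of argument values is not neutral in $u$ or not neutral in $v$. This position exists and the two pairs at $j$ differ, since otherwise the values at $i$ would agree. A component in which they differ belongs to $\alpha_1$ or $\alpha_2$, and it has its neutral value at $i,\dots,j-1$. Past operators are symmetrical.
\end{proof}

\subsection{The lower bound}

We say that $\Phi$ \emph{distinguishes level $k$} if there are a finite word $s$ and a word $t$, both possibly empty and over arbitrary letters, such that $\Phi$ has different values in $s\,x_k\,t$ and $s\,y_k\,t$ at some position of $s$ or $t$. The following proof does not use the content of $H_k$ and $T_k$.

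\begin{lem}\label{lem:main}
Every TL-formula $\Phi$ of depth at most $d$ that distinguishes level $k$ satisfies $\wt(\Phi)\ge2^k$.
\end{lem}

\begin{proof}
We use induction on $k$ and assume that $\Phi$ is in NNF. If $\wt(\Phi)=0$, then $p$ does not occur below a temporal operator, and $\Phi$ cannot distinguish level $0$. This settles the base case.

Now let $\Phi$ distinguish level $k+1$, as witnessed by $s$, $t$ and a position $i$. We drop the index $k$ from $x_k,y_k,A_k,B_k,T_k$. Let $r\ne p$ be a variable that occurs neither in $\Phi$ nor in $x_{k+1},y_{k+1}$.

\medskip\noindent\textit{Step 1: Four words.} For $C,D\in\{A,B\}$ put
\[
w_{CD}=s\;A^{2d}\;C\,D\;B^{2d}\;T\;t .
\]
We call the places of $C$ and $D$ the first and the second \emph{slot}. By assumption $\Phi$ has different values at $i$ in $w_{BA}$ and $w_{AB}$. The words $w_{AA}$, $w_{AB}$ and $w_{BB}$ all have the form $sA^mB^{m'}Tt$ with $m,m'\ge2d$. So Lemma~\ref{lem:pump} gives
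\begin{equation}\label{eq:nonmono}
\Phi(w_{BB},i)=\Phi(w_{AA},i)\neq\Phi(w_{BA},i),
\end{equation}
where $\Phi(w,i)$ denotes the value of $\Phi$ at position $i$ of $w$.

A \emph{flip} is a pair $(v,u)$ of these words in which $u$ arises from $v$ by changing one slot from $B$ to $A$. There are four flips. In $v$ the changed slot ends with $4d+1$ copies of $y$. The \emph{window} of the flip consists of the middle $2d+1$ copies, and the \emph{core} is the central one. So the window reads $y^d\,y\,y^d$ in $v$ and $y^d\,x\,y^d$ in $u$, and the two words differ only in the core.

Call a subformula of $\Phi$ \emph{quiet} if for each of the four flips $(v,u)$ it has the same values in $v$ and $u$ at all positions outside the window. By \eqref{eq:nonmono} the formula $\Phi$ is not quiet. Let $\chi$ be a minimal subformula that is not quiet.

\medskip\noindent\textit{Step 2: Finding the cut.} Choose a flip $(v,u)$ and a position $i_0$ outside its window at which $\chi$ has different values. We construct a branch $\chi=\gamma_0,\gamma_1,\dots,\gamma_m$ of the syntax tree and positions $i_0,\dots,i_m$ such that $\gamma_j$ has different values in $v$ and $u$ at $i_j$. At a conjunction or disjunction we pass to a suitable child and keep the position. At a temporal operator we apply Lemma~\ref{lem:local}. The branch ends in a literal, so $i_m$ lies in the core.

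The position changes at most $d$ times, so there are at most $d-1$ positions $i_j$ different from $i_0$ and $i_m$. On the other hand $d$ copies of $y$ in the window lie strictly between $i_0$ and the core. One of these copies contains no $i_j$. It therefore lies strictly between $i_{j-1}$ and $i_j$ for some $j$. Put $\beta=\gamma_j$.

Then $\beta$ is an argument, and by Lemma~\ref{lem:local} it has a constant value $c$ on this copy in $v$. By Lemma~\ref{lem:pump} it carries the same values on all copies of $y$ in the window of $v$. So $\beta$ has value $c$ throughout the window in $v$. As a proper subformula of $\chi$ it is quiet. Hence $i_j$ lies in the window, and in $u$ the value of $\beta$ at $i_j$ is $1-c$.

\medskip\noindent\textit{Step 3: The part below the cut.} In both $v$ and $u$ let $r$ hold exactly outside the window. Put $\Psi=\F(\lnot r\land\beta)$ if $c=0$, and $\Psi=\F(\lnot r\land\lnot\beta)$ if $c=1$. At the first position $\Psi$ is false in $v$ and true in $u$. This position lies outside the core, so $\Psi$ distinguishes level $k$. Since $\beta$ is an argument in $\Phi$, the depth of $\Psi$ is at most $d$. The induction hypothesis yields
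\begin{equation}\label{eq:below}
\wt^+(\beta)=\wt(\Psi)\ge2^k .
\end{equation}

\medskip\noindent\textit{Step 4: All flips look alike to $\beta$.} We return to the original labelling. The block $B$ fills a slot on four occasions: the first slot of $w_{BA}$, the first slot of $w_{BB}$, the second slot of $w_{AB}$, and the second slot of $w_{BB}$. We claim that $\beta$ carries the same values on all four.

The first two agree because $\beta$ is quiet and the words differ by a flip of the other slot. The same holds for the last two. The middle two are the marked blocks in
\[
s\,A^{2d}\,[B]\,B^{2d+1}\,T\,t\qquad\text{and}\qquad s\,A^{2d+1}\,[B]\,B^{2d}\,T\,t .
\]
These agree by two applications of Lemma~\ref{lem:pump}, one to the power on the left and one to the power on the right. This proves the claim. So for \emph{every} flip, $\beta$ has value $c$ throughout the window in the first word of the flip.

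\medskip\noindent\textit{Step 5: The part above the cut.} By \eqref{eq:nonmono} the flips $(w_{BB},w_{BA})$ and $(w_{BA},w_{AA})$ change the value of $\Phi$ at $i$ in opposite directions. Choose the one that changes it from $1-c$ to $c$, and apply Lemma~\ref{lem:cut} with its window as $Z$. Condition (1) holds by Step~4, and condition (2) holds because $\beta$ is quiet.

We obtain a formula $\Phi'$ of depth at most $d$ that has different values at $i$ in the two relabelled words. These still differ only in the core, where one reads $y$ and the other reads $x$. So $\Phi'$ distinguishes level $k$. By the induction hypothesis and \eqref{eq:below},
\[
\wt(\Phi)=\wt(\Phi')+\wt^+(\beta)\ge2^k+2^k=2^{k+1}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ltl}
Let $\Phi$ be a TL-formula that is equivalent to $\varphi_n$ on all finite words or on all infinite words. Then $|\Phi|_p\ge2^n$ and $|\Phi|_O\ge2^{n-1}$. Conversely $\varphi_n$ is equivalent to an LTL-formula of size $O(2^n)$ with exactly $2^n$ occurrences of $p$. In particular LTL$[\leftrightarrow]$ is $2^{\Omega(N)}$-times more succinct and more operator-succinct than LTL, and even than PLTL.
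\end{thm}

\begin{proof}
Construct the words $x_n,y_n$ for some $d\ge1$ that bounds the depth of $\Phi$. By Lemma~\ref{lem:short} the formula $\Phi$ distinguishes level $n$. Lemma~\ref{lem:main} and \eqref{eq:weight} give the lower bounds.

For the converse replace each $h_k\leftrightarrow\lambda_k$ by $(h_k\land\lambda_k)\lor(\lnot h_k\land\lnot\lambda_k)$. The translation of $\theta_{k+1}$ then consists of two copies of the translation of $\theta_k$ and a constant number of further symbols.
\end{proof}

The translation just described has only $O(n)$ distinct subformulas. This gives the following.

\begin{cor}
The logic DAG(LTL) is $2^{\Omega(N)}$-times more succinct than PLTL, both on finite and on infinite words.
\end{cor}

\section{Succinctness of CTL}

Let $\varphi_n^{\mathsf E}$ be the CTL$[\leftrightarrow]$-formula obtained from $\varphi_n$ by writing $\mathsf{EU}$ for $\mathsf U$ and $\mathsf{EF}$ for $\F$. It has the same size and operator-number as $\varphi_n$.

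\subsection{Functional graphs}

\begin{thm}
The logic CTL$[\leftrightarrow]$ is $2^{\Omega(N)}$-times more succinct and more operator-succinct than CTL$^*$, both on the class of functional Kripke structures and on the class of all serial ones. The same holds for CTL$^*[\leftrightarrow]$ in place of CTL$[\leftrightarrow]$.
\end{thm}

\begin{proof}
An infinite word is a functional Kripke structure under the successor relation. Exactly one path starts at each of its nodes, so deleting the path quantifiers from a CTL$^*[\leftrightarrow]$-formula does not change its value. This turns $\varphi_n^{\mathsf E}$ into $\varphi_n$, and it turns an equivalent CTL$^*$-formula into an LTL-formula equivalent to $\varphi_n$. Now apply Theorem~\ref{thm:ltl}.
\end{proof}

Modal logic behaves differently on these structures.

\begin{prop}
On Kripke structures whose relation is a partial function, every ML$[\leftrightarrow]$-formula $\varphi$ of size $N$ is equivalent to an ML-formula of size $N^{O(1)}$.
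\end{prop}

\begin{proof}
Write $\Box$ as $\lnot\Diamond\lnot$. For $j\ge0$ define a translation $\psi\mapsto\psi^{(j)}$ that commutes with the Boolean connectives and constants. It maps a variable $q$ to $\Diamond^jq$, and it maps $\Diamond\psi$ to $\Diamond^{j+1}\top\land\psi^{(j+1)}$. By induction on $\psi$, if a node $w$ has a $j$-th successor, then $\psi$ holds there exactly if $\psi^{(j)}$ holds at $w$. So $\varphi$ is equivalent to $\varphi^{(0)}$. This is a propositional formula of size $O(N)$ in atoms $\Diamond^jq$ and $\Diamond^j\top$, each of size at most $N$. Theorem~\ref{thm:pratt} finishes the proof.
\end{proof}

\subsection{Symmetrical and reflexive graphs}

On a reflexive structure a path may stay at its first node forever. Hence
\begin{equation}\label{eq:refl}
\mathsf{EG}\,z\equiv\mathsf{AF}\,z\equiv z\qquad\text{and}\qquad z_1\AU z_2\equiv z_2 .
\end{equation}

\begin{thm}\label{thm:sr}
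Every CTL-formula $\Phi$ that is equivalent to $\varphi_n^{\mathsf E}$ on all symmetrical and reflexive Kripke structures satisfies $|\Phi|_p\ge2^n$ and $|\Phi|_O\ge2^{n-1}$.
\end{thm}

\begin{proof}
View an infinite word as a Kripke structure with the relation $\{(i,j)\mid|i-j|\le1\}$, which is symmetrical and reflexive. On such structures
\[
\mathsf{EX}\,z\equiv\Y z\lor z\lor\X z\qquad\text{and}\qquad z_1\EU z_2\equiv(z_1\U z_2)\lor(z_1\Si z_2).
\]
The operator $\mathsf{EF}$ is a special case of $\mathsf{EU}$, and $\mathsf{AX}$ and $\mathsf{AG}$ are the duals of $\mathsf{EX}$ and $\mathsf{EF}$. Together with \eqref{eq:refl} this shows that every operator of CTL acts as a word operator. So $\Phi$ becomes a TL-formula with the same syntax tree, while $\varphi_n^{\mathsf E}$ becomes $\varphi_n$ in the two-way reading. Choose $d\ge1$ at least as large as the depth of $\Phi$. By Lemma~\ref{lem:short} the formula $\Phi$ distinguishes level $n$, and Lemma~\ref{lem:main} and \eqref{eq:weight} apply.
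\end{proof}

\subsection{Transitive and reflexive graphs}\label{sec:tr}

On transitive and reflexive structures we have, in addition to \eqref{eq:refl},
\begin{equation}\label{eq:trans}
\mathsf{EF}\,z\equiv\Diamond z,\qquad\mathsf{AG}\,z\equiv\Box z,\qquad z_1\EU z_2\equiv z_2\lor(z_1\land\Diamond z_2).
\end{equation}
So the value of a CTL-operator, or of its dual, at a node is determined by two pieces of data: the values of the arguments at that node, and for each argument the set of values it takes on the successors of that node.

We work with finite labelled forests in which every node sees itself and all its descendants. These are partial orders. We write $\cF+\cF'$ for a disjoint union, and $L[\cF]$ for the tree with a root labelled $L$ above the forest $\cF$. Take new variables $q$ and $a_k,b_k$ for $k\in\mathbb N$, and put
\[
\cT_k(\cF,\cF')=\{b_k\}\bigl[\;\{a_k,q\}[\cF]+\{a_k\}[\cF']\;\bigr].
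\]
Let $\cX_0$ consist of two isolated nodes labelled $\{p\}$ and $\emptyset$. Let $\cY_0$ consist of two isolated nodes labelled $\emptyset$. Then define
\begin{align*}
\cX_{k+1}&=\cT_k(\cY_k,\cY_k)+\cT_k(\cX_k,\cX_k)+\cT_k(\cX_k,\cY_k),\\
\cY_{k+1}&=\cT_k(\cY_k,\cY_k)+\cT_k(\cX_k,\cX_k)+\cT_k(\cY_k,\cY_k).
\end{align*}
The forests $\cX_k$ and $\cY_k$ differ only in their labels, and every tree of $\cY_k$ also occurs in $\cX_k$. The short formulas are $\psi_n=\Diamond\eta_n$, where
\[
\eta_0=p\qquad\text{and}\qquad\eta_{k+1}=b_k\land\Box\bigl(\lnot a_k\lor(q\leftrightarrow\Diamond\eta_k)\bigr).
\]
So $\psi_n$ has size $9n+2$ and contains $2n+1$ modal operators.

\begin{lem}\label{lem:short-tr}
The formula $\eta_k$ is false throughout $\cY_k$ and true somewhere in $\cX_k$. Consequently $\psi_n$ is true at the root of $\emptyset[\cX_n]$ and false at the root of $\emptyset[\cY_n]$.
\end{lem}

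\begin{proof}
The case $k=0$ is clear. Let $\cF,\cF'\in\{\cX_k,\cY_k\}$. In $\cT_k(\cF,\cF')$ the formula $\eta_{k+1}$ can only hold at the root, and $a_k$ holds exactly at the two children of the root. The formula $\eta_k$ is false at these children. By induction a child therefore satisfies $\Diamond\eta_k$ exactly if the forest below it is $\cX_k$. So $\eta_{k+1}$ holds at the root if, and only if, $\cF=\cX_k$ and $\cF'=\cY_k$. The last claim follows because $\eta_n$ is false at a node labelled $\emptyset$.
\end{proof}

We say that a formula \emph{detects level $k$} if it is constant on $\cY_k$ but not on $\cX_k$. A \emph{$k$-flip} is a pair $(\cM,\cM')$ of trees, where $\cM'$ arises from $\cM$ by replacing a forest $\cY_k$, whose roots are children of one node, with $\cX_k$.

\begin{lem}\label{lem:blind}
Let $(\cM,\cM')$ be a $k$-flip. If no argument in the CTL-formula $\Phi$ detects level $k$, then $\Phi$ has the same values in $\cM$ and $\cM'$ outside the replaced forest.
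\end{lem}

\begin{proof}
No edge leaves the replaced forest, so values inside it do not depend on the rest of the tree. Every value that a formula takes on $\cY_k$ is also taken on $\cX_k$. Hence a formula that does not detect level $k$ takes the same set of values on both forests. A node outside the replaced forest sees either all of it or none of it. The claim now follows by induction on $\Phi$, using the remark after \eqref{eq:trans}.
\end{proof}

\begin{lem}\label{lem:main-tr}
Every CTL-formula $\Phi$ that detects level $k$ satisfies $\wt^+(\Phi)\ge2^k$.
\end{lem}

\begin{proof}
We use induction on $k$ and assume that $\Phi$ is in NNF. A formula that detects level $0$ contains $p$, which settles the base case.

Let $\Phi$ detect level $k+1$, and drop the index $k$. Every proper subtree of $\cT(\cX,\cY)$ occurs in $\cY_{k+1}$. So $\Phi$ has one value at the roots of $\cT(\cY,\cY)$ and $\cT(\cX,\cX)$, and the other value at the root of $\cT(\cX,\cY)$. The two $k$-flips
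\[
\bigl(\cT(\cY,\cY),\cT(\cX,\cY)\bigr)\qquad\text{and}\qquad\bigl(\cT(\cX,\cY),\cT(\cX,\cX)\bigr)
\]
therefore change the value of $\Phi$ at the root in opposite directions.

By Lemma~\ref{lem:blind} some argument in $\Phi$ detects level $k$. Let $\beta$ be a minimal one, and let $c$ be its value on $\cY$. By minimality Lemma~\ref{lem:blind} applies to $\beta$. So in both flips $\beta$ keeps its values outside the replaced forest.

Choose the flip that changes $\Phi$ from $1-c$ to $c$, and apply Lemma~\ref{lem:cut} with the replaced forest as $Z$. The relabelled trees still form a $k$-flip, and the resulting formula $\Phi'$ has different values at their roots. By Lemma~\ref{lem:blind} some argument $\beta'$ in $\Phi'$ detects level $k$. The induction hypothesis gives
\[
\wt^+(\Phi)\ge\wt(\Phi')+\wt^+(\beta)\ge\wt^+(\beta')+\wt^+(\beta)\ge2^{k+1}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:tr}
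Every CTL-formula $\Phi$ that is equivalent to $\psi_n$ on all finite partial orders satisfies $|\Phi|_p\ge2^n$ and $|\Phi|_O\ge2^{n-1}$. If $\Phi$ is modal, then $|\Phi|_O\ge2^n$. In particular ML$[\leftrightarrow]$ is $2^{\Omega(N)}$-times more succinct and more operator-succinct than CTL and ML on the class of transitive and reflexive Kripke structures.
\end{thm}

\begin{proof}
The pair $(\emptyset[\cY_n],\emptyset[\cX_n])$ is an $n$-flip, and by Lemma~\ref{lem:short-tr} the formula $\Phi$ has different values at the two roots. By Lemma~\ref{lem:blind} some argument $\beta$ in $\Phi$ detects level $n$. Lemma~\ref{lem:main-tr} gives $\wt(\Phi)\ge\wt^+(\beta)\ge2^n$. The bounds follow from \eqref{eq:weight} and the remark after it.
\end{proof}

\subsection{Transitive and symmetrical graphs}

A serial, transitive and symmetrical relation is an equivalence relation. The polynomial translation of \cite{BKS} for modal logic does not apply directly to CTL, because the expansion of $\mathsf{EU}$ in \eqref{eq:trans} duplicates an argument. We can nevertheless exclude an exponential gap.

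\begin{thm}\label{thm:ts}
On Kripke structures whose relation is an equivalence relation, every CTL$[\leftrightarrow]$-formula of size $N$ is equivalent to an ML-formula of size $2^{O(\log^3N)}$.
\end{thm}

\begin{proof}
We have $\Diamond z\equiv\top\EU z$. By \eqref{eq:refl} and \eqref{eq:trans} we may thus assume, at the cost of a constant factor, that $\mathsf{EU}$ is the only temporal operator. Let $s(N)$ be the least number such that every such formula of size at most $N$ has an ML-equivalent of size at most $s(N)$.

Given such a formula $\phi$, choose subformulas $\phi_0,\dots,\phi_m=\phi$, where $\phi_0$ is atomic and $\phi_{j-1}$ is a largest immediate subformula of $\phi_j$. The other immediate subformula $\sigma_j$ of $\phi_j$, if there is one, has size at most $N/2$. Call $j$ \emph{critical} if $\phi_j=\sigma_j\EU\phi_{j-1}$ with $\phi_{j-1}$ as the second argument, and in this case put $C_j[z]=z\lor\sigma_j$. For every other $j\ge1$, \eqref{eq:trans} gives $\phi_j\equiv C_j[\phi_{j-1}]$. Here $C_j[z]$ is a Boolean combination of $z$, $\sigma_j$ and $\Diamond\sigma_j$ of constant size in which $z$ occurs once.

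Fix an equivalence class. Call $j$ a \emph{reset} if $j=0$, or if $j$ is critical and $\phi_{j-1}$ is false throughout the class. In the latter case $\phi_j$ is false throughout the class as well. If $j$ is not a reset, then $\phi_j$ agrees with $C_j[\phi_{j-1}]$ on the class. Define
\[
P_{0,0}=\phi_0,\qquad P_{i,i}=\bot\ \text{ for }i>0,\qquad P_{i,j}=C_j[P_{i,j-1}]\ \text{ for }j>i .
\]
If $i$ is the last reset among $0,\dots,j$, then $\phi_j$ agrees with $P_{i,j}$ on the class.

Let $Q_{i,j}$ be the conjunction of all $\Diamond P_{i,l-1}$ with $l$ critical and $i<l<j$. Let $E_{i,j}=Q_{i,j}\land\lnot\Diamond P_{i,j-1}$ if $j>i$ is critical, and $E_{i,j}=\bot$ otherwise. These formulas are constant on the class. If $i$ is a reset, induction on $j$ shows that $Q_{i,j}$ holds exactly if no reset lies strictly between $i$ and $j$. Then $E_{i,j}$ holds exactly if $j$ is the next reset after $i$. So the resets are the indices reachable from $0$ along true formulas $E_{i,j}$.

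We express reachability by Savitch's doubling \cite{Savitch}. Put $D^0_{i,i}=\top$, $D^0_{i,j}=E_{i,j}$ for $i\neq j$, and $D^{a+1}_{i,j}=\bigvee_{l=0}^m(D^a_{i,l}\land D^a_{l,j})$. For $a=\lceil\log_2N\rceil$ we obtain, on every equivalence class,
\[
\phi\equiv\bigvee_{i=0}^m\bigl(D^a_{0,i}\land Q_{i,m+1}\land P_{i,m}\bigr).
\]
The right-hand side consists of $N^{O(\log N)}$ symbols of ML and occurrences of formulas $P_{i,j}$. Each $P_{i,j}$ is a propositional formula of size $O(N)$ in the atoms $\phi_0$, $\sigma_l$ and $\Diamond\sigma_l$. We apply Theorem~\ref{thm:pratt} to it and translate the $\sigma_l$ recursively. This gives $s(N)\le N^{O(\log N)}\bigl(s(\lfloor N/2\rfloor)+1\bigr)$, and hence $s(N)\le2^{O(\log^3N)}$.
\end{proof}

Lower bounds pass to larger classes of structures. Moreover the naive elimination of $\leftrightarrow$ from $\varphi_n^{\mathsf E}$ and $\psi_n$ creates only $O(n)$ distinct subformulas. So Theorems~\ref{thm:sr}, \ref{thm:tr} and~\ref{thm:ts} combine to the following classification.

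\begin{cor}
Let $\mathcal C$ be the class of all serial Kripke structures that have a given subset of the properties reflexive, transitive and symmetrical.
\begin{enumerate}
\item If the subset does not contain both transitivity and symmetry, then CTL$[\leftrightarrow]$ and DAG(CTL) are $2^{\Omega(N)}$-times more succinct than CTL on $\mathcal C$.
\item Otherwise every CTL$[\leftrightarrow]$-formula has a CTL-equivalent of quasi-polynomial size on $\mathcal C$.
\end{enumerate}
\end{cor}

\section{A fixed number of variables}

So far each level had its own variables. Writing the level in binary costs only a logarithmic factor.

\begin{thm}
The lower bounds of Theorems~\ref{thm:ltl} and~\ref{thm:tr} also hold for formulas of size $O(n\log n)$ over six variables in place of $\varphi_n$ and $\psi_n$. Both succinctness gaps are then $2^{\Omega(N/\log N)}$.
\end{thm}

\begin{proof}
Let $n\ge1$ and $\ell=\lceil\log_2(n+1)\rceil$. For $k<n$ and $1\le j\le\ell$ let $q_{k,j}$ be the literal $q$ if the $j$-th bit of $k$ is $1$, and $\lnot q$ otherwise.

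On words we use the variables $p,q,e,f,g,h$. In $H_k$ and $T_k$ replace the letter $e_k$ by the letter $e$ followed by $\ell$ letters from $\{\emptyset,\{q\}\}$ that spell $k$. In $\varphi_n$ replace the variable $e_k$ by
\[
e\land\X\bigl(q_{k,1}\land\X(q_{k,2}\land\dots\land\X q_{k,\ell})\bigr).
\]
Do the same for $f_k$, $g_k$ and $h_k$. Each of these formulas holds exactly at the first positions of the corresponding code words. The other new positions satisfy none of them, nor $p$. So the proof of Lemma~\ref{lem:short} goes through in the ordinary reading. Lemma~\ref{lem:main} does not depend on the content of $H_k$ and $T_k$.

On partial orders we use the variables $p,q,a,b,e,f$. Let $\Gamma_k$ be a chain of $\ell$ nodes. Its $j$-th node from the top carries $e$ if $j$ is odd and $f$ if $j$ is even, and it carries $q$ exactly if the $j$-th bit of $k$ is $1$. Let $\mu_j$ be $e\land q_{k,j}$ for odd $j$ and $f\land q_{k,j}$ for even $j$, and put
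\[
\delta_k=\Diamond\bigl(\mu_1\land\Diamond(\mu_2\land\dots\land\Diamond\mu_\ell)\bigr).
\]
Now redefine
\[
\cT_k(\cF,\cF')=\{b\}\bigl[\;\{a,q\}[\cF+\Gamma_k]+\{a\}[\cF'+\Gamma_k]\;\bigr],
\]
and in $\psi_n$ replace $a_k$ by $a\land\delta_k$ and $b_k$ by $b\land\delta_k$. No node satisfies both $\mu_j$ and $\mu_{j+1}$. So witnesses for $\delta_k$ form a strictly descending sequence of $\ell$ nodes in one chain, which must then be a copy of $\Gamma_k$. Within $\cX_{k+1}$ and $\cY_{k+1}$ the two new formulas therefore hold exactly at the nodes that carried $a_k$ and $b_k$ before. Also $\eta_k$ implies $p$ or $b$, so it is false on the chains and at all nodes carrying $a$. Hence Lemma~\ref{lem:short-tr} remains true. The proofs of Lemmas~\ref{lem:blind} and~\ref{lem:main-tr} are unchanged, because the new labels and chains are the same in all trees $\cT_k(\cF,\cF')$.
\end{proof}

\section{Conclusion}

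We have shown that eliminating bi-implications or shared subformulas from LTL has exponential cost, and that past operators do not help. For our formulas the naive elimination is optimal up to a constant factor. The same method gives gaps of order $2^{\Omega(N)}$ for CTL$^*$, for modal logic on partial orders, and for CTL on every class defined by reflexivity, transitivity and symmetry that does not consist of equivalence relations only.

Some questions remain open. We do not know whether the quasi-polynomial translation for CTL on equivalence relations can be made polynomial, or whether the factor $\log N$ can be avoided with a fixed number of variables. Our lower bound for CTL$^*$ uses functional structures. On reflexive, transitive or symmetrical structures a single path quantifier can combine many temporal operators, and our arguments do not cover this case.

\end{document}
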